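\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Eell}{\mathcal{E}^{\mathrm{ell}}}
\newcommand{\Epar}{\mathcal{E}^{\mathrm{par}}}
\newcommand{\Lap}{\Delta_{\mathrm{hyp}}}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
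\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A short proof of the elliptic Kronecker limit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Fuchsian group of the first kind and let $w$ be a point of the upper half-plane. Von Pippich proved that the elliptic Eisenstein series attached to $w$ continues meromorphically to the complex plane and satisfies a Kronecker limit type formula at $s=0$. We give a short proof of both results. A telescoping identity writes the series as a finite combination of automorphic Green's functions plus a holomorphic remainder, so that the continuous spectrum has to be crossed only once. The poles and residues, the limit formula, and its explicit form for $\PSL_2(\ZZ)$ all follow from this representation.
\end{abstract}

\maketitle

\section{Introduction}

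\subsection{The classical limit formula}
The non-holomorphic Eisenstein series of the modular group $\Gamma=\PSL_2(\ZZ)$ is
\[
\Epar_\infty(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s
\qquad(z\in\HH,\ \Re(s)>1).
\]
It continues meromorphically in $s$, and Kronecker's limit formula (see \cite{Sie}) recovers the discriminant $\Delta$ from its expansion at the origin:
\begin{equation}\label{classical}
\Epar_\infty(z,s)=1+\log\bigl(|\Delta(z)|^{1/6}\Im(z)\bigr)\,s+O(s^2).
\end{equation}
Every cusp $p$ of a Fuchsian group $\Gamma$ of the first kind carries a similar parabolic Eisenstein series $\Epar_p(z,s)$.

\subsection{Elliptic Eisenstein series}
Kudla and Millson \cite{KM} attached Eisenstein series to closed geodesics. Jorgenson and Kramer (see \cite{JK}) attached one to each point $w\in\HH$, namely
\[
\Eell_w(z,s)=\sum_{\gamma\in\Gamma_w\backslash\Gamma}\sinh\bigl(\dhyp(\gamma z,w)\bigr)^{-s}.
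\]
Let $n_w$ be the order of the stabilizer $\Gamma_w$, let $V$ be the volume of $\Gamma\backslash\HH$, and let $P_\Gamma$ be a set of representatives of the cusps. Put
\begin{equation}\label{notation}
C_w:=\frac{2\pi}{n_wV},\qquad
h(s):=\frac{2^s\sqrt{\pi}\,\Gamma(s-\frac12)}{\Gamma(s)},\qquad
\Theta(s):=\sum_{p\in P_\Gamma}\Epar_p(w,1-s)\,\Epar_p(z,s).
\end{equation}
Von Pippich \cite[Theorems 4.3 and 5.2]{vP} continued $\Eell_w(z,s)$ to all $s\in\CC$, found its poles, and proved that
\begin{equation}\label{KLF}
\Eell_w(z,s)-\frac{h(s)}{n_w}\,\Theta(s)
=-C_w-\log\bigl(|H_w(z)|\Im(z)^{C_w}\Im(w)^{C_w}\bigr)\,s+O(s^2),
\end{equation}
where $H_w$ is holomorphic on $\HH$, transforms with weight $2C_w$, and vanishes exactly on $\Gamma w$.

Her proof expands $\Eell_w$ as an infinite sum of Poincar\'e series with kernels $\cosh(\varrho)^{-s-2k}$. The spectral coefficients of these series are products of gamma functions. The discrete part is estimated by Stirling's formula and sup-norm bounds, and the continuous part is continued by contour shifts across each of the lines $\Re(s)=\frac12-2m$. The singularity of the limit function is then extracted from the infinite sum, and its Laplacian from a differential-difference equation. The wave kernel approach to the continuation in \cite{JvPS} uses the same infinite sum. A different method, based on theta lifts, treats averaged series for $\Gamma_0(N)$ \cite{vPSV}.

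\subsection{The present proof}
We prove the continuation and \eqref{KLF} for every $\Gamma$ and every $w$, using the automorphic Green's function $G_s(z,w)$ in place of the Poincar\'e series. There are three steps.

First, a telescoping sum shows that $\Eell_w(z,s)$ is a combination of $G_s,G_{s+2},\dots,G_{s+2N-2}$, up to a series that converges for $\Re(s)>1-2N$. Second, the spectral coefficients of $G_s$ are rational functions of $s(1-s)$. Hence $\Re(s)=\frac12$ is the only line to be crossed. One subtraction under the integral sign does this and produces the term $\Theta(s)$. Third, $s(1-s)$ vanishes both at $s=0$ and at $s=1$. The limit function can therefore be computed as $s\downarrow1$, where the series for $G_s$ converges. Its reality, symmetry, Laplacian and logarithmic singularities are all inherited from that series.

The only substantial results we quote are the continuation and functional equation of the parabolic Eisenstein series and the spectral expansion of an automorphic kernel. Both are also used in \cite{vP}. We assume no result of \cite{vP}, and nothing about $G_s$ outside the half-plane $\Re(s)>1$.

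\subsection{Sources of the ideas}
The continuation and functional equation of $G_s$ are classical \cite{Fay,Hej,Iw}. We reprove them by the subtraction familiar from the Sokhotski--Plemelj formula; for its use with automorphic fundamental solutions see DeCelles \cite{DeC}, who follows Garrett. Deducing the continuation of an orbital series from that of the resolvent is also a known method, see \cite[Theorem 7.3]{GM}. The finite sum in Lemma \ref{lem} is the one behind the Neumann expansion of a power in Bessel functions \cite[\S5.2]{Wat}.

The closest earlier statement is \cite[Corollary 7.4]{vP}, our \eqref{firstterm}, which is obtained there at the end from the Poincar\'e series. Cogdell, Jorgenson, and Smajlovi\'c \cite{CJS} combine it with the functional equation of $G_s$ and with \eqref{KLF} to study $G_s$ at $s=1$. We argue in the opposite direction, and the explicit expansion in Lemma \ref{lem} lets this argument deliver the continuation and all principal parts as well.

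\subsection{Outline}
Section 2 states the results we quote. Section 3 contains the finite expansion, and Section 4 the meromorphic continuation. The limit formula is proved in Section 5 and made explicit for the modular group in Section 6.

\section{Background material}

\subsection{Basic notation}
Throughout, $\Gamma\subset\PSL_2(\RR)$ is a Fuchsian group of the first kind, by which we mean that $M=\Gamma\backslash\HH$ has finite volume $V$. It may be compact. For $z=x+iy$ we put $d\mu=y^{-2}dx\,dy$ and $\Lap=-y^2(\partial_x^2+\partial_y^2)$. Let $\delta_w$ be the Dirac distribution at $w$ relative to $\mu$, and let $\delta_{\Gamma w}:=\sum_{w'\in\Gamma w}\delta_{w'}$. Then
\begin{equation}\label{logs}
\Lap\log y=1,\qquad \Lap\log|z-w|=-2\pi\delta_w .
\end{equation}
A disc of radius $T$ has area $O(e^T)$ and so contains $O(e^T)$ points of an orbit. Therefore
\begin{equation}\label{count}
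\sum_{\gamma\in\Gamma}e^{-\sigma\dhyp(z,\gamma w)}<\infty\qquad(\sigma>1),
\end{equation}
with locally uniform convergence in $z$, $w$, and $\sigma$.

\subsection{Parabolic Eisenstein series}
For $p\in P_\Gamma$ with scaling matrix $\sigma_p$, let $\Epar_p(z,s)=\sum_{\gamma\in\Gamma_p\backslash\Gamma}\Im(\sigma_p^{-1}\gamma z)^s$. We use the following facts from \cite[Chapter 6]{Iw}. These series continue meromorphically to $\CC$. Their poles lie in a discrete set which is independent of $z$ and avoids $\Re(s)=\frac12$, and away from it they are continuous in $(z,s)$. The poles with $\Re(s)>\frac12$ are simple and lie in $(\frac12,1]$, and the residue at $s=1$ is $1/V$. The column vector $\mathcal E=(\Epar_p)_p$ satisfies $\mathcal E(z,s)=\Phi(s)\mathcal E(z,1-s)$ with a symmetric matrix $\Phi(s)$. Consequently
\begin{equation}\label{even}
\Theta(s)=\mathcal E(w,1-s)^{T}\,\Phi(s)\,\mathcal E(z,1-s)=\Theta(1-s).
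\end{equation}
If $M$ is compact, then $\Theta=0$.

\subsection{Spectral expansions}
Let $0=\lambda_0<\lambda_1\le\cdots$ be the discrete eigenvalues of $\Lap$ on $M$, with real orthonormal eigenfunctions $\psi_r$, where $\psi_0=V^{-1/2}$. Write $\lambda_r=s_r(1-s_r)$ with $s_r=\frac12+it_r$. Let $f$ be continuous on $[0,\infty)$ with $f(\varrho)=O(e^{-\sigma\varrho})$ for some $\sigma>1$. Suppose that its Selberg transform
\[
\widehat f(t):=\int_{\HH}f\bigl(\dhyp(z,i)\bigr)\,y^{1/2+it}\,d\mu(z)
\]
is even, holomorphic, and $O((1+|t|)^{-2-\varepsilon})$ in a strip $|\Im(t)|\le\frac12+\varepsilon$ with $\varepsilon>0$. Then \cite[Theorem 7.4]{Iw} gives
\begin{equation}\label{pretrace}
\sum_{\gamma\in\Gamma}f\bigl(\dhyp(z,\gamma w)\bigr)
=\sum_r\widehat f(t_r)\,\psi_r(z)\psi_r(w)
+\frac1{4\pi}\int_{\RR}\widehat f(t)\,\Theta(\tfrac12+it)\,dt,
\end{equation}
and the right-hand side converges absolutely and locally uniformly in $(z,w)$.

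\subsection{Special functions and the Green's function}
We write $(a)_k=a(a+1)\cdots(a+k-1)$, and $F$ for Gauss's hypergeometric function. The quotient $F(a,b;c;X)/\Gamma(c)$ is holomorphic in all four variables for $X\notin[1,\infty)$.

Let $\Re(s)>1$. The Green's function of $\HH$ is the Legendre function $g_s(\varrho)=\frac1{2\pi}Q_{s-1}(\cosh\varrho)$. By \cite[8.703 and 9.131.1]{GR},
\begin{equation}\label{gs}
(2s-1)\,h(s)\,g_s(\varrho)=\xi^s\,F\bigl(\tfrac s2,\tfrac s2;s+\tfrac12;-\xi^2\bigr),
\qquad \xi:=\frac1{\sinh\varrho}.
\end{equation}
We recall three elementary properties \cite[Chapter 1 and \S5.2]{Iw}. The function $g_s(\varrho)+\frac1{2\pi}\log\varrho$ extends continuously to $\varrho=0$. One has $(\Lap-s(1-s))\,g_s(\dhyp(\cdot,w))=\delta_w$. Finally,
\begin{equation}\label{horo}
\int_{\RR}g_s\bigl(\dhyp(x+iy,w)\bigr)\,dx
=\frac{\min(y,\Im w)^{s}\,\max(y,\Im w)^{1-s}}{2s-1}.
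\end{equation}
Taking $w=i$ and integrating against $y^{-3/2+it}\,dy$, we find
\begin{equation}\label{ghat}
\widehat{g_s}(t)=\frac1{\frac14+t^2-s(1-s)}\qquad\bigl(|\Im(t)|<\Re(s)-\tfrac12\bigr).
\end{equation}
By \eqref{count} and \eqref{gs}, the automorphic Green's function
\[
G_s(z,w):=\sum_{\gamma\in\Gamma}g_s\bigl(\dhyp(z,\gamma w)\bigr)\qquad(z\notin\Gamma w,\ \Re(s)>1)
\]
converges locally uniformly. It is symmetric, $\Gamma$-invariant in each variable, and real for real $s$. As a distribution in $z\in\HH$ it satisfies
\begin{equation}\label{PDE}
\bigl(\Lap-s(1-s)\bigr)G_s(\cdot,w)=n_w\,\delta_{\Gamma w}.
\end{equation}

\section{Definition and a finite expansion}

From now on $w\in\HH$ is arbitrary and $z\in\HH\setminus\Gamma w$. We put $\xi_\gamma:=1/\sinh\dhyp(z,\gamma w)$. The distances are bounded away from zero, so $\xi_\gamma=O(e^{-\dhyp(z,\gamma w)})$.

\begin{definition}
The \emph{elliptic Eisenstein series} attached to $w$ is
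\[
\Eell_w(z,s):=\sum_{\gamma\in\Gamma_w\backslash\Gamma}\sinh\bigl(\dhyp(\gamma z,w)\bigr)^{-s}
=\frac1{n_w}\sum_{\gamma\in\Gamma}\xi_\gamma^{\,s}.
\]
By \eqref{count}, it is holomorphic for $\Re(s)>1$.
\end{definition}

For $k\ge0$ we introduce the entire functions
\[
b_k(s):=\frac{(\frac s2)_k^2\,(s-\frac12)_k}{k!},\qquad
A_k(s):=\frac{2^{s+2k}\sqrt\pi}{\Gamma(s+2k)}\,b_k(s).
\]

\begin{lemma}\label{lem}
For $N\ge1$ and $\Re(s)>1$ we have
\begin{equation}\label{finite}
\frac{n_w\,\Eell_w(z,s)}{\Gamma(s-\frac12)}
=\sum_{k=0}^{N-1}A_k(s)\,(2s+4k-1)\,G_{s+2k}(z,w)+R_N(s),
\end{equation}
where $R_N$ is holomorphic for $\Re(s)>1-2N$. Moreover, $R_1(s)=O(s^2)$ at $s=0$.
\end{lemma}

\begin{proof}
For $\xi>0$ put
\[
\varphi_s(\xi):=\frac{\xi^sF(\frac s2,\frac s2;s+\frac12;-\xi^2)}{\Gamma(s-\frac12)},\qquad
r_N(\xi,s):=\frac{\xi^s}{\Gamma(s-\frac12)}-\sum_{k=0}^{N-1}b_k(s)\,\varphi_{s+2k}(\xi).
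\]
By \eqref{gs}, the identity \eqref{finite} holds with $R_N(s)=\sum_\gamma r_N(\xi_\gamma,s)$. The function $\xi^{-s}r_N(\xi,s)$ is holomorphic in $s\in\CC$ and $\xi^2\in\CC\setminus(-\infty,-1]$. We claim that it vanishes to order at least $N$ at $\xi^2=0$.

Write $a=s-\frac12$. For $\xi<1$ the hypergeometric series gives
\[
b_k(s)\,\varphi_{s+2k}(\xi)=\sum_{n\ge k}(-1)^n\bigl(\tfrac s2\bigr)_n^2\,\tau_{n,k}\,\xi^{s+2n},
\qquad
\tau_{n,k}:=\frac{(-1)^k\,(a)_k\,(a+2k)}{k!\,(n-k)!\,\Gamma(a+n+k+1)}.
\]
Here $\tau_{0,0}=1/\Gamma(a)$. For $n\ge1$, the identity $n(a+2k)=k(a+n+k)+(a+k)(n-k)$ shows that $n\,\tau_{n,k}=T_k-T_{k+1}$, where
\[
T_0=T_{n+1}=0,\qquad
T_k=\frac{(-1)^k\,(a)_k}{(k-1)!\,(n-k)!\,\Gamma(a+n+k)}\quad(1\le k\le n).
\]
Thus $\sum_{k=0}^n\tau_{n,k}=0$, and the claim follows.

Hence $r_N(\xi,s)=O(\xi^{\Re(s)+2N})$ for bounded $\xi>0$, locally uniformly in $s$. By \eqref{count}, the series for $R_N$ converges locally uniformly for $\Re(s)>1-2N$.

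Each coefficient of the series for $r_1(\xi,s)$ contains a factor $(\frac s2)_n^2$ with $n\ge1$. So $r_1$ and $\partial_sr_1$ vanish at $s=0$ for $\xi<1$, and by analyticity for all $\xi>0$. Summing over $\gamma$ gives $R_1(0)=R_1'(0)=0$.
\end{proof}

\section{Meromorphic continuation}

By Lemma \ref{lem}, it suffices to continue $G_s$. In this section and the next we write $\lambda=s(1-s)$. For $\Re(s)>1$ the kernel $g_s-g_2$ is continuous on $[0,\infty)$. By \eqref{ghat}, its Selberg transform is $m_\lambda(\frac14+t^2)$, where
\[
m_\lambda(\nu):=\frac1{\nu-\lambda}-\frac1{\nu+2}=\frac{\lambda+2}{(\nu-\lambda)(\nu+2)}.
\]
This transform is $O(|t|^{-4})$, so \eqref{pretrace} applies. It gives $G_s(z,w)=\cR(\lambda)$ for $\Re(s)>1$, where
\begin{equation}\label{resolvent}
\cR(\lambda):=G_2(z,w)+\sum_r m_\lambda(\lambda_r)\,\psi_r(z)\psi_r(w)
+\frac1{4\pi}\int_{\RR}m_\lambda(\tfrac14+t^2)\,\Theta(\tfrac12+it)\,dt .
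\end{equation}
The absolute convergence at $s=3$ says that
\begin{equation}\label{majorant}
\sum_r\frac{|\psi_r(z)\psi_r(w)|}{(\lambda_r+2)^2}
+\int_{\RR}\frac{|\Theta(\frac12+it)|}{1+t^4}\,dt<\infty,
\end{equation}
with locally uniform convergence in $(z,w)\in\HH^2$. It follows that the series in \eqref{resolvent}, which we call $S(\lambda)$, is meromorphic for all $\lambda\in\CC$. The integral is holomorphic for $\lambda\notin[\frac14,\infty)$, that is, for $\Re(s)\ne\frac12$.

\begin{proposition}\label{green}
The function $G_s(z,w)$ continues meromorphically to $\CC$, and
\begin{equation}\label{jump}
G_s(z,w)=
\begin{cases}
\cR(\lambda),&\Re(s)>\frac12,\\[1mm]
\cR(\lambda)+\dfrac{\Theta(s)}{2s-1},&\Re(s)<\frac12.
\end{cases}
\end{equation}
The function $(2s-1)\bigl(G_s(z,w)-S(\lambda)\bigr)$ has no pole on the line $\Re(s)=\frac12$.
\end{proposition}

\begin{proof}
Only the last term of \eqref{resolvent} needs attention. Put $a=s-\frac12$ and $\theta(a):=\Theta(\frac12+a)/(\frac94-a^2)$. Then that term is
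\[
I(a):=\frac{\frac94-a^2}{4\pi}\int_{\RR}\frac{\theta(it)}{t^2+a^2}\,dt .
\]
The function $\theta$ is holomorphic on a neighbourhood $U=-U$ of $i\RR$, and it is even by \eqref{even}. So $\theta(a)=\eta(a^2)$ on $U$ with $\eta$ holomorphic. Consider
\[
J(a):=\frac{\frac94-a^2}{4\pi}\int_{\RR}\frac{\theta(it)-\theta(a)}{t^2+a^2}\,dt\qquad(a\in U).
\]
Up to sign, the integrand is the difference quotient of $\eta$ at $-t^2$ and $a^2$. It is therefore continuous on $\RR\times U$ and holomorphic in $a$. For large $|t|$ it is $O\bigl((|\theta(it)|+1)/t^2\bigr)$, locally uniformly in $a$, and this bound is integrable by \eqref{majorant}. Hence $J$ is holomorphic on $U$.

Since $\int_{\RR}(t^2+a^2)^{-1}dt=\pm\pi/a$ for $\pm\Re(a)>0$, we have
\[
I(a)=J(a)\pm\frac{\Theta(s)}{4a}\qquad(a\in U,\ \pm\Re(a)>0).
\]
Thus $J(a)+\Theta(s)/(4a)$ equals $I(a)$ to the right of $i\RR$ and $I(a)+\Theta(s)/(2a)$ to the left. It is holomorphic on $U$ except for at most a simple pole at $a=0$. This proves all the assertions.
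\end{proof}

\begin{theorem}\label{cont}
The series $\Eell_w(z,s)$ continues meromorphically to $\CC$. At any point $s_0$, the principal part of $n_w\,\Gamma(s-\frac12)^{-1}\Eell_w(z,s)$ is the sum of the following finitely many terms.
\begin{enumerate}
\item[(i)] For each $k\ge0$ such that $v=s_0+2k$ makes $v(1-v)$ a discrete eigenvalue, the term
\[
\frac{A_k(s_0)}{s-s_0}\sum_{r:\ \lambda_r=v(1-v)}\psi_r(z)\psi_r(w),
\]
counted twice if $v=\frac12$.
\item[(ii)] For each $k\ge0$ with $\Re(s_0)+2k<\frac12$, the principal part of $A_k(s)\,\Theta(s+2k)$ at $s_0$.
\end{enumerate}
In particular, every pole has one of the forms
\[
\tfrac12\pm it_r-2k,\qquad
1-\rho-2k\quad(\tfrac12<\rho\le1),\qquad
\rho-2k\quad(\Re(\rho)<\tfrac12),
\]
where $k\ge0$ and $\rho$ is a pole of a parabolic Eisenstein series.
\end{theorem}

\begin{proof}
By Proposition \ref{green}, the right-hand side of \eqref{finite} is meromorphic for $\Re(s)>1-2N$, and $N$ is arbitrary. By the same proposition, the principal parts of $(2v-1)G_v(z,w)$ are those of $(2v-1)S(v(1-v))$, plus those of $\Theta(v)$ when $\Re(v)<\frac12$. The former are read off from
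\[
\frac{2v-1}{\lambda_r-v(1-v)}=\frac1{v-s_r}+\frac1{v-(1-s_r)}.
\]
Now put $v=s+2k$ and multiply by the entire function $A_k(s)$.
\end{proof}

\begin{remark}
At $s_0=1$ the theorem shows that $\Eell_w(z,s)$ has residue $C_w$. In general
\[
A_k(v-2k)=\frac{2^v\sqrt\pi\,(1-\frac v2)_k^2\,(v-\frac12-2k)_k}{k!\,\Gamma(v)},
\]
so (i) gives the residues in \cite[Theorem 4.3(a)]{vP}. Part (ii) covers cases (b) and (c) of that theorem, and also poles of higher order. In case (b), rewriting our residue in the variable $1-s-2k$ introduces a minus sign, which is absent from the formula printed there.
\end{remark}

\section{The Kronecker limit type formula}

We first compute the linear term at $s=0$ and then exponentiate it.

\begin{proposition}\label{laurent}
The limit
\begin{equation}\label{limit}
\cG(z,w):=\lim_{s\downarrow1}\Bigl(G_s(z,w)-\frac1{Vs(s-1)}\Bigr)
\end{equation}
exists. It is real, symmetric, and $\Gamma$-invariant. As a function of $z$, it is continuous off $\Gamma w$, is locally integrable on $\HH$, and satisfies
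\begin{equation}\label{poisson}
\Lap\,\cG(\cdot,w)=n_w\,\delta_{\Gamma w}-\frac1V .
\end{equation}
At $s=0$ we have
\begin{equation}\label{expansion}
\Eell_w(z,s)-\frac{h(s)}{n_w}\,\Theta(s)=-C_w+\cK_w(z)\,s+O(s^2),
\end{equation}
where $\cK_w(z):=\dfrac{2\pi}{n_w}\,\cG(z,w)-C_w(1-\log2)$.
\end{proposition}

\begin{proof}
The term $r=0$ of \eqref{resolvent} is $-\frac1{V\lambda}-\frac1{2V}$, and no other term is singular at $\lambda=0$. By \eqref{majorant}, the function $\cR(\lambda)+\frac1{V\lambda}-G_2(z,w)$ is holomorphic in $\lambda$ near $0$ and jointly continuous in $\lambda$ and $z\in\HH$. So the limit \eqref{limit} exists locally uniformly, it differs from $G_2(\cdot,w)$ by a continuous function on $\HH$, and
\begin{equation}\label{atzero}
\cR(\lambda)=-\frac1{V\lambda}+\cG(z,w)+O(\lambda).
\end{equation}
Reality, symmetry, and invariance pass from $G_s$ to the limit. For $s>1$, equation \eqref{PDE} reads $(\Lap-\lambda)\bigl(G_s+\frac1{V\lambda}\bigr)=n_w\delta_{\Gamma w}-\frac1V$. Letting $s\downarrow1$ gives \eqref{poisson}.

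Now let $s$ be near $0$. Lemma \ref{lem} with $N=1$ gives
\begin{equation}\label{firstterm}
n_w\,\Eell_w(z,s)=(2s-1)\,h(s)\,G_s(z,w)+O(s^2).
\end{equation}
By \eqref{jump}, this means that
\[
n_w\,\Eell_w(z,s)-h(s)\,\Theta(s)=(2s-1)\,h(s)\,\cR\bigl(s(1-s)\bigr)+O(s^2).
\]
The duplication formula and \eqref{atzero} yield
\begin{align*}
(2s-1)\,h(s)&=2\pi s\,2^{-s}\,\frac{\Gamma(1+2s)}{\Gamma(1+s)^2}
=2\pi s\bigl(1-s\log2+O(s^2)\bigr),\\
\cR\bigl(s(1-s)\bigr)&=-\frac1{Vs}-\frac1V+\cG(z,w)+O(s).
\end{align*}
Multiplying these two expansions proves \eqref{expansion}.
\end{proof}

\begin{theorem}[von Pippich]\label{main}
Let $\Gamma$ be a Fuchsian group of the first kind. For every $w\in\HH$ there is a holomorphic function $H_w$ on $\HH$ such that, for $z\notin\Gamma w$ and $s\to0$,
\begin{multline*}
\Eell_w(z,s)-\frac{2^s\sqrt\pi\,\Gamma(s-\frac12)}{n_w\,\Gamma(s)}
\sum_{p\in P_\Gamma}\Epar_p(w,1-s)\,\Epar_p(z,s)\\
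=-C_w-\log\bigl(|H_w(z)|\Im(z)^{C_w}\Im(w)^{C_w}\bigr)\,s+O(s^2).
\end{multline*}
It is unique up to a constant factor of modulus $1$, and it has the following properties.
\begin{enumerate}
\item[(i)] The zeros of $H_w$ are exactly the points of $\Gamma w$, and they are simple.
\item[(ii)] $|H_w(z)|^{n_w}=|H_z(w)|^{n_z}$ for all $z\in\HH$.
\item[(iii)] For $\gamma=\bigl(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\bigr)\in\Gamma$ and any holomorphic branch of $(cz+d)^{2C_w}$ on $\HH$, there is a constant $\varepsilon_w(\gamma)$ of modulus $1$ with
\[
H_w(\gamma z)=\varepsilon_w(\gamma)\,(cz+d)^{2C_w}H_w(z).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Weierstrass's theorem there is a holomorphic function $W$ on $\HH$ with simple zeros at the points of the discrete set $\Gamma w$ and no other zeros. By \eqref{poisson}, we have $\Lap\cK_w=2\pi\delta_{\Gamma w}-C_w$. So \eqref{logs} shows that the real distribution
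\[
\cK_w(z)+C_w\log\bigl(\Im(z)\Im(w)\bigr)+\log|W(z)|
\]
is annihilated by $\Lap$. By Weyl's lemma it is a harmonic function on $\HH$, and so equals $-\Re(f)$ with $f$ holomorphic. Put $H_w:=We^{f}$. Then (i) holds, and
\[
\cK_w(z)=-\log\bigl(|H_w(z)|\Im(z)^{C_w}\Im(w)^{C_w}\bigr).
\]
With \eqref{expansion}, this is the asserted expansion.

The expansion determines $|H_w|$. A holomorphic function of modulus $1$ on the connected set $\HH\setminus\Gamma w$ is constant, which gives uniqueness. Since $\cK_w$ is $\Gamma$-invariant, the same remark applies to $H_w(\gamma z)/\bigl((cz+d)^{2C_w}H_w(z)\bigr)$ and gives (iii). Finally, $n_wC_w=2\pi/V$ does not depend on $w$, and $\cG$ is symmetric. Hence $n_w\cK_w(z)=n_z\cK_z(w)$, which gives (ii) for $z\notin\Gamma w$. For $z\in\Gamma w$ both sides of (ii) vanish.
\end{proof}

\section{The case of the modular group}

Let $\Gamma=\PSL_2(\ZZ)$, so that $V=\pi/3$. Let $E_4$ and $E_6$ be the normalized holomorphic Eisenstein series, and let $j=E_4^3/\Delta=1728+E_6^2/\Delta$. We recover the explicit formulas of \cite[Corollary 6.3]{vP}, in the form for general $w$ recorded in \cite{vPSV}. The corresponding formula for $G_s$ at $s=1$ is due to Gross and Zagier \cite[\S5]{GZ}.

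\begin{corollary}
For $w\in\HH$ and $z\notin\Gamma w$ we have
\[
\Eell_w(z,s)=-\frac1{n_w}\log|j(z)-j(w)|\cdot s+O(s^2).
\]
In particular, the coefficient of $s$ is $-\log\bigl(|E_6(z)|\,|\Delta(z)|^{-1/2}\bigr)$ for $w=i$, and it is $-\log\bigl(|E_4(z)|\,|\Delta(z)|^{-1/3}\bigr)$ for $w=e^{2\pi i/3}$.
\end{corollary}

\begin{proof}
Since $h(s)=-2\pi s+O(s^2)$, we have $h(s)\,\Epar_\infty(w,1-s)=6+O(s)$. Also $n_wC_w=6$. So \eqref{classical} and \eqref{expansion} give $n_w\Eell_w(z,s)=L(z)\,s+O(s^2)$, where
\[
L(z)=2\pi\,\cG(z,w)+\log\bigl(|\Delta(z)|\,y^6\bigr)+B_w
\]
and $B_w$ is independent of $z$. We must show that $u(z):=L(z)+\log|j(z)-j(w)|$ is zero.

The function $j-j(w)$ vanishes exactly on $\Gamma w$, to order $n_w$. By \eqref{logs} and \eqref{poisson}, the $\Gamma$-invariant function $u$ is therefore harmonic on $\HH$. It is also integrable over $M$. Indeed, $G_2(\cdot,w)$ is integrable by unfolding; the spectral coefficients of $\cG(\cdot,w)-G_2(\cdot,w)$ are square-integrable by \eqref{majorant} with $z=w$, so this difference lies in $L^2(M)$; and $\Delta(z)(j(z)-j(w))\to1$ as $y\to\infty$.

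The Fourier coefficients of $u$ with respect to $x$ are combinations of $e^{2\pi my}$ and $e^{-2\pi my}$, or of $1$ and $y$. Integrability against $y^{-2}dy$ excludes the growing terms. Thus $u$ is a bounded harmonic function of $j\in\CC$, and so it is constant.

To find the constant, let $y>\max_\gamma\Im(\gamma w)$. Unfolding and \eqref{horo} give
\[
\int_0^1(2s-1)\,G_s(x+iy,w)\,dx=y^{1-s}\,\Epar_\infty(w,s)\qquad(\Re(s)>1).
\]
All estimates in Sections 3 and 4 are locally uniform in $z\notin\Gamma w$. So this identity persists under continuation, and we may integrate \eqref{firstterm} over $x$. Comparing coefficients of $s$ gives $\int_0^1L(x+iy)\,dx=-2\pi y$. On the other hand, $\log|j(z)-j(w)|=2\pi y+o(1)$ as $y\to\infty$. Hence $u=0$.
\end{proof}

\begin{remark}
The exponent of $|j(z)-j(w)|$ is $1/n_w$, as in \cite{vPSV}. The exponents $2$ and $3$ printed in \cite[Corollary 6.4]{vP} should read $1/2$ and $1/3$.
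\end{remark}

\end{document}
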